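\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nest}{\mathcal N}
\newcommand{\food}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title{The multi-nest ants process converges on cycles,\\ but not on every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the ants process of Kious, Mailler and Schapira, successive random walks go from a nest to a source of food, and each one reinforces its loop-erasure. Mailler and Varin proved that the version with two nests converges on a triangle whose edges are replaced by series-parallel graphs, and conjectured that it converges on every graph. We extend their theorem to cycles of any length, with any number of nests and sources of food, and identify the limit as the solution of a matrix scaling problem. We then disprove their conjecture: for any number of nests, including one, there are graphs on which the normalised weights fail to converge with probability arbitrarily close to one. We also disprove the conjecture of Kious, Mailler and Schapira that the loop-erased process finds shortest paths: the ants may settle on paths that are longer by an arbitrarily large factor. The proofs use weighted spanning trees, stochastic approximation, and a competitive Lotka--Volterra system.
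\end{abstract}

\section{Introduction}

Kious, Mailler and Schapira~\cite{KMS} proposed the ants process to explain how a colony can learn short routes from pheromones alone. They conjectured that, for the loop-erased version on any finite graph, the normalised weight of each edge converges almost surely, and that the limit is positive exactly on the edges of shortest paths from the nest to the food \cite[Conjecture~1.1]{KMS}. They proved this for series-parallel graphs. Recently, Armfield and Mailler~\cite{AM} showed that the forward loop-erased process finds the shortest paths when the nest and the food are at distance two, leaving convergence open in that case.

Mailler and Varin~\cite{MV} introduced a version with several nests. They proved convergence, with an explicit limit, when two nests and the food are the corners of a triangle whose sides are series-parallel graphs. They conjectured that convergence holds on every graph. As intermediate cases they suggested cycles and complete graphs with edges replaced by series-parallel graphs, and they also proposed a ``multi-city'' model in which the destination is random.

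In this paper we show that convergence holds on all such cycles, also for the multi-city model, that it can fail on such complete graphs, and that both conjectures are false.

\subsection{The multi-nest ants process}

Let $G=(V,E)$ be a finite connected graph, possibly with parallel edges, and let $\alpha$ be a probability distribution on pairs $(s,t)$ of distinct vertices. Set $W_e(0)=1$ for all $e\in E$. Given ${\bf W}(n)=(W_e(n))_{e\in E}$, the $(n+1)$-th ant behaves as follows.
\begin{itemize}
\item[(a)] It draws $(s,t)$ according to $\alpha$, independently of the past.
\item[(b)] It walks from $s$ until it hits $t$, choosing each edge with probability proportional to its weight.
\item[(c)] It returns from $t$ to $s$, leaving each vertex by the edge through which it first entered that vertex. We call the resulting simple path $\gamma_{n+1}$.
\end{itemize}
We then set $W_e(n+1)=W_e(n)+{\bf 1}_{e\in\gamma_{n+1}}$, and write $(\mathcal G_n)$ for the natural filtration.

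This is the \emph{multi-city} process. In the \emph{multi-nest} process, $t$ is a fixed vertex $\food$, and $s$ is the nest $\nest_i$ with probability $\alpha_i$. With a single nest $\nest$, it is the loop-erased process of~\cite{KMS}.

\subsection{Main results}

Recall that a series-parallel (SP) graph is a graph with two terminals that is built from single edges by compositions in series and in parallel.

\begin{definition}
Let $k\geq3$. A \emph{cycle-SP graph} is obtained from a cycle $v_0,v_1,\dots,v_k=v_0$ by replacing each edge $\{v_{i-1},v_i\}$ by an SP graph $G_i$. We let $\ell_i$ be the distance between the terminals of $G_i$, inside $G_i$, and $L=\ell_1+\dots+\ell_k$.
\end{definition}

Suppose that $\alpha$ only charges pairs of vertices in $\{v_1,\dots,v_k\}$. For $i<j$, let $D_{ij}=D_{ji}$ be the probability that exactly one of $s,t$ lies in $\{v_i,\dots,v_{j-1}\}$, and let $D_{ii}=0$. For instance, if $v_0$ is the food and each other $v_i$ is a nest of probability $\alpha_i>0$, then $D_{ij}=\alpha_i+\dots+\alpha_{j-1}>0$.

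\begin{theorem}\label{thm:cycle}
Let $G$ be a cycle-SP graph and assume that $D_{ij}>0$ for all $i\ne j$. Let $N_i(n)$ be the number of paths among $\gamma_1,\dots,\gamma_n$ that use an edge of $G_i$. Then, almost surely,
\[\frac{N_i(n)}n\to\beta_i:=(D\mu)_i\qquad(1\le i\le k),\]
where $\mu$ is the following deterministic probability vector.

{\bf (i)} If $\ell_j\geq L/2$ for some $j$, then $\mu$ is the point mass at $j$.

{\bf (ii)} Otherwise, $\mu$ is the unique positive probability vector such that $\mu_i(D\mu)_i/\ell_i$ does not depend on $i$. It is also the unique maximiser of $\prod_i\mu_i^{\ell_i}/(\mu^{\top}D\mu)^{L/2}$.

Moreover, ${\bf W}(n)/n$ converges almost surely. The limit is positive on an edge $e$ of $G_i$ if and only if $\beta_i>0$ and $e$ lies on a shortest path between the terminals of $G_i$, inside $G_i$.
\end{theorem}

\begin{example}
For $k=3$, case (ii) gives $\mu_i\propto D_{jl}/(\ell_j+\ell_l-\ell_i)$, where $\{i,j,l\}=\{1,2,3\}$. With the labelling of~\cite{MV}, two nests correspond to $D_{12}=1$, $D_{13}=\alpha_1$ and $D_{23}=1-\alpha_1$, and Theorem~\ref{thm:cycle} becomes the main theorem of that paper. For $k=4$ and equal lengths, $\mu_i$ is proportional to the square root of the product of the three $D_{jl}$ with $j<l$ and $j,l\neq i$.
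\end{example}

Our second result disproves the conjecture of Mailler and Varin. With $k=1$, it also disproves the convergence asserted in the conjecture of Kious, Mailler and Schapira.

\begin{theorem}\label{thm:nonconv}
Let $\eta>0$.

{\bf (i)} For every $k\geq1$ and all nest probabilities $\alpha_1,\dots,\alpha_k$, there is a finite simple graph with $k$ nests and one source of food on which
\[\PP\big({\bf W}(n)/n\text{ converges}\big)\leq\eta .\]

{\bf (ii)} The same bound holds on a graph obtained from the complete graph on $31$ vertices by replacing its edges by SP graphs, where one of the $31$ vertices is the food and the others are nests with suitable positive probabilities.
\end{theorem}

The description of the limit in the conjecture of Kious, Mailler and Schapira fails as well, by an arbitrarily large factor.

\begin{theorem}\label{thm:long}
For all $S>1$ and $\eta>0$, there is a finite simple graph with one nest $\nest$ and one source of food $\food$ such that, with probability at least $1-\eta$, only $o(n)$ of the paths $\gamma_1,\dots,\gamma_n$ have length less than $S\cdot\mathrm{dist}(\nest,\food)$.
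\end{theorem}

Remark~\ref{rem:hexagon} gives a graph with six vertices and $\mathrm{dist}(\nest,\food)=3$ on which the conclusion of that conjecture has probability zero.

\medskip
{\bf Ideas of the proofs:} The reinforced path is the path from $s$ to $t$ in a weighted spanning tree. On a cycle, this tree is described by the block in which it is cut, and the cumulated probabilities of the cuts have a Lyapunov function.

In general, the tree path can cross an edge in either direction. Both directions deposit pheromones, whereas they cancel in the electric current. We use this to build an eight-edge network $\Gamma$ whose terminals are at distance $47$, but which behaves at equilibrium like a path of length $45$. This yields Theorem~\ref{thm:long}. The effective length of $\Gamma$ decreases further when a few ants enter it from the side. We put six copies of $\Gamma$ in series and add six chords, each feeding one copy and competing with several. The chords approximately follow a Lotka--Volterra system in which the only equilibrium that cannot be invaded is unstable.

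\subsection{Discussion}

{\bf Open problems:} We do not know whether one can take $\eta=0$ in Theorem~\ref{thm:nonconv}. Our proof does not describe the limit set of ${\bf W}(n)/n$, which we expect to be a periodic orbit. It would also be interesting to characterise the graphs on which convergence holds.

\medskip
{\bf Other path-formation models:} In the Physarum dynamics, an edge is reinforced by the absolute value of the current through it, and shortest paths are found on every graph~\cite{BMV}. For a single nest on an SP graph, this is the mean-field equation of the ants process. Our examples exploit the difference between the two on other graphs. The trace-reinforced ants process was already known not to find shortest paths~\cite{KMS2}.

\medskip
{\bf Earlier ideas that we use:} Weighted spanning trees are also used in~\cite{AM}, and the reduction of each $G_i$ to a single-nest process follows~\cite{MV}. The equation for $\mu$ is the classical symmetric matrix scaling problem~\cite{Bru}. Oscillations caused by cyclic competition go back to May and Leonard~\cite{ML}, and we borrow the notion of a saturated equilibrium from~\cite{HS}.

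\section{Strategy and preliminary results}

After the preliminaries below, we prove Theorem~\ref{thm:cycle} in Section~\ref{sec:cycle}, Theorem~\ref{thm:long} in Section~\ref{sec:long}, and Theorem~\ref{thm:nonconv} in Section~\ref{sec:nonconv}. We call a square matrix \emph{stable} if all its eigenvalues have negative real part.

\subsection{Random walks on weighted graphs: spanning trees}

We refer to \cite[Chapters 2 and 4]{LP} for the classical facts in this section. Given conductances $c=(c_e)$, the weight of a set of edges is the product of their conductances. Let $Z(c)$ be the total weight of the spanning trees. For $c\geq0$, we have $Z(c)>0$ if and only if the support of $c$ connects all the vertices. The \emph{weighted spanning tree} is then a spanning tree chosen with probability proportional to its weight. A \emph{$2$-forest} is a spanning forest with two components.

\begin{lemma}\label{lem:tree}
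{\bf (a)} Given $\mathcal G_n$ and $(s,t)$, the path $\gamma_{n+1}$ is distributed as the path between $s$ and $t$ in the weighted spanning tree with conductances ${\bf W}(n)$.

{\bf (b)} Let $G'$ be a connected subgraph that meets the rest of $G$ only at two vertices $u,u'$, and whose other vertices differ from $s$ and $t$. The law of the tree path can be obtained as follows. Replace $G'$ by one edge carrying its effective conductance, and sample the tree path in this graph. If it uses the new edge, replace that edge by the path between $u$ and $u'$ in an independent weighted spanning tree of $G'$.
\end{lemma}

\begin{proof}
Continue the walk until it has visited all vertices. By the Aldous--Broder theorem, its first-entrance edges form a weighted spanning tree. The path $\gamma_{n+1}$ lies in this tree, which proves (a). For (b), a spanning tree of $G$ induces on $G'$ either a spanning tree or a $2$-forest separating $u$ from $u'$. Its possible completions outside $G'$ depend only on which case occurs. By Kirchhoff's formula, the ratio of the total weights of the two cases is the effective conductance of $G'$.
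\end{proof}

By Wilson's theorem, the chronological loop-erasure has the same law, so our results also hold for that rule. By the matrix-tree theorem, the spanning trees containing a given simple path $\gamma$ have total weight
\begin{equation}\label{eq:path}
\Big(\prod_{e\in\gamma}c_e\Big)\det\big(\text{the Laplacian, with the rows and columns of the vertices of $\gamma$ deleted}\big).
\end{equation}

Let $p_e(c)$ be the probability that $e$ lies on the tree path, when $(s,t)$ has law $\alpha$. For two vertices $u,u'$, let $Z(c)q_{uu'}(c)$ be the $\alpha$-average of the total weight of the $2$-forests that separate both $s$ from $t$ and $u$ from $u'$. Deleting $e$ from the tree shows that
\[p_e(c)=c_e\,q_e(c).\]
The functions $p_e$ and $q_e$ are rational, and smooth wherever $Z(c)\neq0$. The function $p_e$ is homogeneous of degree $0$.

Suppose that there is one nest. Let $U$ be the potential of the unit current from $\nest$ to $\food$, with the sign chosen so that $U(\food)>U(\nest)$. Let $Z_{uu'}$ be the total weight of the $2$-forests with $\nest,u$ in one component and $u',\food$ in the other. By Kirchhoff's formula and the definition of $q$,
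\[U(u')-U(u)=\frac{Z_{uu'}-Z_{u'u}}Z,\qquad q_{uu'}=\frac{Z_{uu'}+Z_{u'u}}Z.\]
Hence the current along an edge is the expected signed number of crossings by the tree path. Furthermore,
\begin{equation}\label{eq:oneway}
q_{uu'}=U(u')-U(u)\quad\text{if the support of $c$ has no vertex-disjoint paths $\nest\to u'$ and $u\to\food$.}
\end{equation}

\subsection{The single-nest process on series-parallel graphs}

\begin{theorem}[{\cite[Theorems 1.3 and 2.3]{KMS}}]\label{thm:KMS}
Consider the single-nest process between the terminals of an SP graph, and let $\ell$ be their distance. Almost surely, the effective resistance at time $n$ is asymptotic to $\ell/n$, and $W_e(n)/n$ converges for every edge $e$. The limit is positive if and only if $e$ lies on a shortest path between the terminals.
\end{theorem}

We also use L\'evy's extension of the Borel--Cantelli lemma. If $(Y_n)$ is adapted and $[0,1]$-valued, then $\sum_{m\le n}Y_m\sim\sum_{m\le n}\mathbb E[Y_m\mid\mathcal G_{m-1}]$, almost surely on the event that the second sum diverges.

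\subsection{Stochastic approximation}\label{sub:SA}

A \emph{skeleton} is a connected graph $H$ with positive rational edge lengths $\ell_e$, and with the nests and the food among its vertices. Fix an integer $L_0\geq1$ such that all $L_0\ell_e$ are integers, and fix integers $m_e\geq1$ and $n_0\geq1$. Let $G$ be obtained by replacing each edge $e$ of $H$ by $m_e$ parallel paths of $L_0\ell_e$ edges. This bundle is an SP graph, and $G$ is simple if $L_0$ is large.

Run the ants process on $G$. Let $\overline W_e(n)$ be $m_e$ plus the number of paths among $\gamma_1,\dots,\gamma_n$ that cross the bundle $e$. The weights are constant along each path of a bundle, so the bundle has effective conductance $\overline W_e(n)/(L_0\ell_e)$. Put
\[X_e(n)=\frac{\overline W_e(n)}{\ell_e\,(n+n_0)}.\]
By Lemma~\ref{lem:tree}, with $p$ and $q$ now computed on $H$,
\begin{equation}\label{eq:SA}
X(n+1)=X(n)+\frac{F(X(n))+\xi_{n+1}}{n+n_0+1},\qquad
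F_e(c)=\frac{p_e(c)}{\ell_e}-c_e=c_e\Big(\frac{q_e(c)}{\ell_e}-1\Big).
\end{equation}
Here $\xi_{n+1,e}=({\bf 1}_{e\in\gamma_{n+1}}-p_e(X(n)))/\ell_e$ is a bounded martingale difference. If ${\bf W}(n)/n$ converges, then so does $X(n)$.

An \emph{equilibrium} is a point $c\geq0$ with $Z(c)>0$ and $F(c)=0$. It is \emph{saturated} if $q_e(c)\leq\ell_e$ for all $e$, and \emph{unstable} if $DF(c)$ has an eigenvalue with positive real part.

\begin{lemma}\label{lem:saturated}
Almost surely, if $X(n)$ converges to a point $c$ with $Z(c)>0$, then $c$ is a saturated equilibrium.
\end{lemma}

\begin{proof}
The law of large numbers for martingales gives $\overline W_e(n)/n\to p_e(c)$, so $F(c)=0$. Next,
\[\sum_{m<n}\frac{{\bf 1}_{e\in\gamma_{m+1}}}{\overline W_e(m)}\leq\log n+O(1).\]
The compensator of the left-hand side is $\sum_{m<n}q_e(X(m))/(\ell_e(m+n_0))=(q_e(c)/\ell_e+o(1))\log n$. L\'evy's lemma gives $q_e(c)\leq\ell_e$.
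\end{proof}

\begin{remark}\label{rem:hexagon}
Take two disjoint paths of length $3$ from $\nest$ to $\food$, and join the two neighbours of $\nest$ by an edge $f$. The conjecture of~\cite{KMS} predicts a limit with weights $a$ and $1-a$ on the two paths, for some $a\in(0,1)$, and weight $0$ on $f$. At such a point $Z=3a^2(1-a)^2$. Exactly four $2$-forests of positive weight separate both $\nest$ from $\food$ and the ends of $f$, and each has weight $a^2(1-a)^2$. Thus $q_f=4/3>1$. By Lemma~\ref{lem:saturated}, the predicted behaviour has probability zero.
\end{remark}

We need the following special case of \cite[Theorem 2.2.4]{RT}, a result that goes back to Pemantle~\cite{Pem} and to Brandi\`ere and Duflo~\cite{BD}.

\begin{theorem}\label{thm:RT}
Suppose that $X$ satisfies the recursion in~\eqref{eq:SA}, with bounded martingale differences $\xi_n$, and that $F$ is $C^2$ near a zero $c$. Let $\Pi$ be the spectral projection of $DF(c)$ associated with its eigenvalues of positive real part. If $\liminf_n\mathbb E[|\Pi\xi_{n+1}|^2\mid\mathcal G_n]>0$ almost surely on $\{X(n)\to c\}$, then $\PP(X(n)\to c)=0$.
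\end{theorem}

\begin{lemma}\label{lem:avoid}
If $c$ is an unstable saturated equilibrium, then $\PP(X(n)\to c)=0$.
\end{lemma}

\begin{proof}
Let $DF(c)w=\nu w$, with $w\neq0$ and $\operatorname{Re}\nu>0$. If $c_e=0$, then $\nu w_e=(q_e(c)/\ell_e-1)w_e$, so $w_e=0$ by saturation. Let $\mathcal P$ be the set of vectors $({\bf 1}_{e\in\gamma}/\ell_e)_e$, where $\gamma$ ranges over the tree paths that have positive probability under $c$. For every $c'\geq0$ with the same support as $c$, the vector $F(c')+c'$ is in the convex hull of $\mathcal P$. Differentiating, we see that $(1+\nu)w$ is a complex linear combination of differences of elements of $\mathcal P$. Since $\Pi w=w$, the map $\Pi$ is not constant on $\mathcal P$. Near $c$, each of these paths has probability bounded below, so Theorem~\ref{thm:RT} applies.
\end{proof}

The next lemma is a standard trapping argument (compare \cite[Section 7]{Ben}). The multiplicities $m_e$ allow us to start the process where we like.

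\begin{lemma}\label{lem:trap}
Fix a skeleton and a point $c^0\geq0$, and take $m_e=\lfloor n_0\ell_ec^0_e\rfloor+1$.

{\bf (a)} Let $\Psi$ be a polynomial with $\Psi(c^0)=0$, and let $\varrho>0$. Suppose that $\nabla\Psi\cdot F\leq0$ at all positive $c$ with $\varrho\leq\Psi(c)\leq3\varrho$. Then $\PP(\Psi(X(n))\leq3\varrho\text{ for all }n)\to1$ as $n_0\to\infty$.

{\bf (b)} If $c^0$ is an equilibrium and $DF(c^0)$ is stable, then $\PP(X(n)\to c^0)\to1$ as $n_0\to\infty$.
\end{lemma}

\begin{proof}
The vectors $X(n)$ and $F(X(n))$ are bounded uniformly in $n$ and $n_0$, and $X(0)\to c^0$ as $n_0\to\infty$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\Psi(X(n+1))-\Psi(X(n))=\frac{(\nabla\Psi\cdot F)(X(n))}{n+n_0+1}+\mathcal M_{n+1}-\mathcal M_n+O\big((n+n_0)^{-2}\big),
\end{equation}
where $\mathcal M$ is a martingale started at $0$, with increments $O(1/(n+n_0))$. By Doob's inequality, $\sup_n|\mathcal M_n|\leq\varrho/4$ with probability $1-O(1/n_0)$. Suppose that this holds, that $n_0$ is large, and that $\Psi(X(n))$ exceeds $3\varrho$ for a first time $\tau$. Summing~\eqref{eq:taylor} from the last time before $\tau$ at which $\Psi<\varrho$ gives $\Psi(X(\tau))\leq\varrho+\varrho/2+O(1/n_0)$, a contradiction. This proves (a).

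For (b), there is a positive definite quadratic form $\Psi$ in $c-c^0$ such that $\nabla\Psi\cdot F\leq-\delta\Psi$ on $\{\Psi\leq3\varrho\}$, for some $\delta,\varrho>0$. The martingale $\mathcal M$ converges. On the event in (a), equation~\eqref{eq:taylor} therefore shows that $\Psi(X(n))$ converges and that $\sum_n\Psi(X(n))/(n+n_0+1)<\infty$. So the limit is $0$.
\end{proof}

Finally, we record a fact on matrices with two time scales.

\begin{lemma}\label{lem:schur}
Suppose that $(A_\eps,B_\eps,C_\eps,E_\eps)\to(A,B,C,E)$ as $\eps\downarrow0$, with $A$ invertible. For each eigenvalue $\nu$ of $E-CA^{-1}B$, the matrix $J_\eps=\left(\begin{smallmatrix}A_\eps&B_\eps\\ \eps C_\eps&\eps E_\eps\end{smallmatrix}\right)$ has an eigenvalue $\eps(\nu+o(1))$.
\end{lemma}

\begin{proof}
If $E$ has size $m$, then $\eps^{-m}\det(J_\eps-\eps zI)\to\det A\cdot\det(E-CA^{-1}B-zI)$, locally uniformly in $z\in\mathbb C$. The claim follows from Rouch\'e's theorem.
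\end{proof}

\section{Proof of convergence on cycles (Theorem~\ref{thm:cycle})}\label{sec:cycle}

\subsection{Reduction to a deterministic recursion}

Let $R_i(n)$ be the effective resistance of $G_i$ at time $n$. By Lemma~\ref{lem:tree}, we may replace each $G_i$ by a single edge. The spanning tree of the resulting cycle omits the $j$-th edge with probability
\[\pi_j(n)=\frac{R_j(n)}{R_1(n)+\dots+R_k(n)}.\]
Thus $\gamma_{n+1}$ crosses $G_i$ with conditional probability $(D\pi(n))_i$. Given that it does, its part inside $G_i$ has the law prescribed by the single-nest process on $G_i$. The direction of the crossing plays no role, since the tree is unoriented.

Let $a(n)=\sum_{m<n}\pi(m)$, so that $\sum_ia_i(n)=n$. All weights at time $n$ lie in $[1,n+1]$, hence $R_i(0)/(n+1)\leq R_i(n)\leq R_i(0)$. It follows that $\pi_i(n)\geq\mathrm{const}/(n+1)$, so $a_i(n)\to\infty$ for all $i$. By L\'evy's lemma, almost surely,
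\[N_i(n)\sim(Da(n))_i\to\infty.\]
Observed at the times when they change, the weights in $G_i$ form a single-nest process. By Theorem~\ref{thm:KMS}, $R_i(n)\sim\ell_i/N_i(n)$. The assertions on the edge weights follow from the same theorem once we know that $N_i(n)/n\to\beta_i$. It thus suffices to prove that $a(n)/n\to\mu$.

Write $\Delta$ for the increment between times $n$ and $n+1$. With $\lambda_i=\ell_i/L$ and $\sigma_n=L/\sum_jR_j(n)$, we have shown that, almost surely,
\begin{equation}\label{eq:rec}
\Delta a_i=\pi_i(n)=(1+o(1))\frac{\sigma_n\lambda_i}{(Da)_i},\qquad\Delta\log a_i\to0.
\end{equation}
The rest of the proof is deterministic. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $t_n\geq0$ with $\sum t_n=\infty$, and let $(\phi_n)$ satisfy $\Delta\phi\to0$. Let $K\in\R$ and $\delta>0$. If $\Delta\phi\geq\delta t_n$ for all large $n$ such that $\phi_n\leq K$, then $\liminf\phi_n\geq K$.
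\end{itemize}
Indeed, such a sequence exceeds $K$ infinitely often, and it can only decrease while it is above $K$.

\subsection{The case of one long block}

Assume, after relabelling, that $\lambda_1\geq1/2$. Let $b=(Da)_1$ and $t_n=\sigma_n\lambda_1/(a_1b)$. By~\eqref{eq:rec}, $\Delta\log a_1\sim t_n$, so $\sum t_n=\infty$. Also,
\[\Delta\log b\sim t_n\sum_{j\neq1}\frac{\lambda_j}{\lambda_1}\cdot\frac{D_{1j}a_1}{(Da)_j}.\]
The numbers $\lambda_j/\lambda_1$ add up to at most $1$, and each ratio $D_{1j}a_1/(Da)_j$ is at most $1$. If $a_1/b\leq K$, then $a_i\geq a_1/(kK)$ for some $i\neq1$. Since $k\geq3$, there is some $j\notin\{1,i\}$, and
\[(Da)_j\geq D_{1j}a_1+D_{ij}a_1/(kK).\]
The sum above is then at most $1-\delta(K)$, for some $\delta(K)>0$. Applying $(*)$ to $\log(a_1/b)$, we obtain $a_1/b\to\infty$. Hence $a_j/a_1\to0$ for all $j\neq1$, which proves (i).

\subsection{The remaining case}

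Assume that $\lambda_i<1/2$ for all $i$. For $a\in(0,\infty)^k$, set
\[h(a)=a^\top Da,\qquad\rho_i(a)=\frac{a_i(Da)_i}{h(a)},\qquad\Phi(a)=\sum_i\lambda_i\log a_i-\frac12\log h(a).\]
Then $\rho$ is a probability vector, and $\Phi$ is invariant under scaling of $a$. In the variables $\log a_i$, the gradient of $\Phi$ is $\lambda-\rho$. Its second derivative in a direction $w$ is $-1/2$ times the variance of $w_i+w_j$, when $(i,j)$ has law $D_{ij}a_ia_j/h(a)$. Since $k\geq3$, this vanishes only if $w$ is constant.

If we relabel and scale so that $1=a_1\geq a_2\geq\dots\geq a_k$, then $h(a)\geq2D_{12}a_2$. Therefore
\[\Phi(a)\leq\mathrm{const}+(\tfrac12-\lambda_1)\log a_2+\lambda_k\log(a_k/a_2),\]
which tends to $-\infty$ as $a_k\to0$. So, modulo scaling, $\Phi$ is strictly concave in $\log a$ and has compact superlevel sets. It has a unique critical point, which is its maximiser, and this is the vector $\mu$ of (ii). By concavity, $|\lambda-\rho|$ is bounded away from $0$ on $\{\Phi\leq K\}$ for every $K<\max\Phi$.

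Now let $t_n=\sigma_n/h(a(n))$. By~\eqref{eq:rec},
\[\Delta\log a_i\sim t_n\frac{\lambda_i}{\rho_i},\qquad\Delta h=\sum_i\pi_i\big(2(Da)_i+(D\pi)_i\big)\sim2\sigma_n .\]
Since $\Delta\log h\to0$, we get $\frac12\Delta\log h\sim t_n$, and $\sum t_n=\infty$ because $h(a(n))\to\infty$. Moreover,
\[\sum_i\frac{\lambda_i^2}{\rho_i}=1+\sum_i\frac{(\lambda_i-\rho_i)^2}{\rho_i}\geq1+|\lambda-\rho|^2.\]
Consequently $\Delta\Phi\geq t_n\big(\frac12|\lambda-\rho|^2-o(1)\big)$. By $(*)$, $\Phi(a(n))\to\max\Phi$, and thus $a(n)/n\to\mu$. This concludes the proof of Theorem~\ref{thm:cycle}.\qed

\section{Proof that the ants can select long paths (Theorem~\ref{thm:long})}\label{sec:long}

We say that a skeleton with one nest is \emph{stable with effective length $R$} if it has a positive equilibrium at which $DF$ is stable and the effective resistance between the nest and the food is $R$.

\subsection{A stable skeleton that is shorter than its shortest path}

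Let $\Gamma$ be the skeleton with nest $s$, food $t$, four further vertices $a_1,a_2,b_1,b_2$, and three layers of edges:
\[sa_i\ \text{ of length }18,\qquad a_ib_j\ \text{ of length }11,\qquad b_jt\ \text{ of length }18\qquad(i,j\in\{1,2\}).\]
The distance from $s$ to $t$ is $47$.

\begin{lemma}\label{lem:gadget}
The skeleton $\Gamma$ is stable with effective length $45$. At the equilibrium, all conductances equal $1/36$, and the potential increases by $18$, $9$ and $18$ across the three layers.
\end{lemma}

\begin{proof}
Write $i'=3-i$. The simple paths from $s$ to $t$ are the four \emph{short} paths $sa_ib_jt$ and the four \emph{long} paths $sa_ib_{j'}a_{i'}b_jt$. Suppose that the three layers have conductances $g_1,g_2,g_3$. By~\eqref{eq:path}, a short path has weight $g_1g_2g_3((g_1+2g_2)(g_3+2g_2)-g_2^2)$, and a long path has weight $g_1g_2^3g_3$. So the tree path is long with probability
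\begin{equation}\label{eq:Plong}
P=\frac{g_2^2}{(g_1+2g_2)(g_3+2g_2)}.
\end{equation}
We have $p_e=1/2$ in the outer layers and $p_e=(1+2P)/4$ in the middle layer. For equal conductances, these are $18/36$ and $11/36$. This gives the equilibrium and its potential.

At this point, $DF+I$ is the matrix $J=(\partial\log p_e/\partial\log c_f)_{e,f}$. By homogeneity, we may compute it at the point where all conductances equal $1$. It commutes with the swaps $a_1\leftrightarrow a_2$ and $b_1\leftrightarrow b_2$, so we treat the four parity classes of perturbations separately. All computations are to first order. In the last three classes, the total weight remains $36$ by symmetry.

$\bullet$ \emph{Even in both (dimension $3$).} The outer probabilities are constant, and $\partial\log(1+2P)/\partial\log g_2=4/33$. The eigenvalues are $0$, $0$ and $4/33$.

$\bullet$ \emph{Odd in $a$, even in $b$ (dimension $2$).} Give $sa_1,sa_2$ conductances $1\pm\delta_1$, and $a_1b_j,a_2b_j$ conductances $1\pm\delta_2$. A short path starting with $sa_1$ has weight
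\[(1+\delta_1)(1+\delta_2)\big(3(3-\delta_1-2\delta_2)-(1-\delta_2)^2\big)=8+5\delta_1+4\delta_2,\]
and a long one has weight $1+\delta_1-\delta_2$. The signs are reversed for paths starting with $sa_2$. Hence
\[36\,p_{sa_1}=18+12\delta_1+6\delta_2,\qquad36\,p_{a_1b_1}=11+4\delta_1+5\delta_2.\]
So $J$ acts as $\left(\begin{smallmatrix}2/3&1/3\\4/11&5/11\end{smallmatrix}\right)$. This matrix is positive with row sums $1$ and $9/11$, so its spectral radius is less than $1$.

$\bullet$ \emph{Even in $a$, odd in $b$ (dimension $2$).} This is the previous case, with $s$ and $t$ exchanged.

$\bullet$ \emph{Odd in both (dimension $1$).} Give $a_1b_1,a_2b_2$ conductance $1+\delta_2$, and $a_1b_2,a_2b_1$ conductance $1-\delta_2$. The short path through $a_1b_1$ has weight $8+6\delta_2$, and the three long ones have total weight $3+\delta_2$. The eigenvalue is $7/11$.

All eigenvalues of $J$ have modulus less than $1$, so $DF=J-I$ is stable.
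\end{proof}

\subsection{Conclusion}

\begin{lemma}\label{lem:subst}
Let $H$ and $H'$ be stable with effective lengths $R$ and $R'$. Replace an edge $e$ of $H$ by a copy of $H'$ whose lengths are multiplied by $\ell_e/R'$. The resulting skeleton is stable with effective length $R$.
\end{lemma}

\begin{proof}
Let $F'$ and $c'$ be the vector field and the equilibrium of $H'$. By Lemma~\ref{lem:tree}(b), the new vector field on the copy is
\[\frac{p_eR'}{\ell_e}\big(F'(c)+c\big)-c.\]
Here $c$ denotes the conductances of the copy, and $p_e$ is computed in $H$, with $e$ carrying the effective conductance of the copy. Note that $F'(c)+c$ is homogeneous of degree $0$.

Consider the linear subspace on which $c=zR'c'$ for a scalar $z$, the other conductances being arbitrary. There the copy has effective conductance $z$, and the field on the copy is $(p_e/\ell_e-z)R'c'$. So this subspace is invariant and carries the vector field of $H$. This gives an equilibrium with effective resistance $R$, whose Jacobian is stable on the subspace.

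At this equilibrium $z=p_e/\ell_e$. By homogeneity, the Jacobian acts on the quotient space as $DF'(c')$ acts on the quotient by its eigenvector $c'$. This action is stable too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $H_1=\Gamma$, and obtain $H_{r+1}$ by substituting $H_r$ for every edge of $\Gamma$ as in Lemma~\ref{lem:subst}. Then $H_r$ is stable with effective length $45$, and its terminals are at distance $45(47/45)^r$. Choose $r$ such that this distance exceeds $46S$, and add an edge $f$ of length $46$ from the nest to the food.

Extend the equilibrium of $H_r$ by $c_f=0$. At this point $q_f=45$, by~\eqref{eq:oneway}. The Jacobian is block triangular, and the only new eigenvalue is $45/46-1<0$. By Lemma~\ref{lem:trap}(b), for large $n_0$ we have $X_f(n)\to0$ with probability at least $1-\eta$. Every path that avoids $f$ is more than $S$ times longer than $f$.
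\end{proof}

\section{Proof of non-convergence (Theorem~\ref{thm:nonconv})}\label{sec:nonconv}

Until Section~\ref{sub:conclusion}, there is a single nest.

\subsection{The skeleton}

Put six copies $\Gamma_1,\dots,\Gamma_6$ of $\Gamma$ in series, from left to right, with $\Gamma_i$ going from $v_{i-1}$ to $v_i$. Let $\nest=v_0$ and $\food=v_6$. We call these $48$ edges the \emph{base}. Let $a^{i}$ and $b^{i}$ be the copies of $a_1$ and $b_1$ in $\Gamma_i$. We add six \emph{chords} $f_i$, each associated with an interval $I_i$ of integers:
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\\hline
f_i&a^{1}v_3&v_0b^{2}&a^{3}v_5&v_2b^{4}&a^{5}v_6&v_1b^{6}\\
I_i&[1,3]&[1,2]&[3,5]&[3,4]&[5,6]&[2,6]
\end{array}
\]
Thus $f_i$ spans the copies $\Gamma_j$ with $j\in I_i$, except for one outer layer of $\Gamma_i$. It is the only chord with an end in the interior of $\Gamma_i$. The resulting graph $H$ is simple and has $31$ vertices. We will choose the length of $f_i$ slightly below
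\[\ell_i^0=45|I_i|-18.\]

Write $c=(y,x)$, where $y$ lists the conductances of the base and $x\in\R^6$ those of the chords, and split $F=(F_y,F_x)$ accordingly. The field $F_y$ does not depend on the lengths of the chords. Let $c^0=(y^0,0)$, where all entries of $y^0$ equal $1/36$, and set
\[A=\partial_yF_y(c^0),\qquad B=\partial_xF_y(c^0).\]
When $x=0$, every tree path crosses all six copies. By Lemma~\ref{lem:gadget}, $F_y(c^0)=0$, and $A$ is block diagonal and stable. By the implicit function theorem, the equation $F_y(y,x)=0$ has a unique solution $y=Y(x)$ near $c^0$. It is smooth, and $DY(0)=-A^{-1}B$. Define
\[Q_i(x)=q_{f_i}(Y(x),x),\qquad M_{ij}={\bf 1}_{j\in I_i}.\]

\begin{proposition}\label{prop:response}
There is a diagonal matrix $\kappa=\diag(\kappa_1,\dots,\kappa_6)$, with all $\kappa_j>0$, such that
\[Q(x)=\ell^0-M\kappa x+O(|x|^2).\]
\end{proposition}

\begin{proof}
It suffices to compute $Q$ when a single chord $f_j$ has a small positive conductance $x_j$ and $y=Y(x)$. Exchanging left and right if necessary, we may assume that $f_j$ joins $o=v_{h-1}$ to $b^j$, where $I_j=[h,j]$ and $h<j$. Let $\Theta$ be the increase of the potential across $\Gamma_j$.

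\smallskip
{\bf Step 1: reduction to $\Theta$.} Let $m\neq j$. The copy $\Gamma_m$ meets the rest of the support only at its terminals, and can only be crossed from left to right. Let $\phi$ be the probability that it is crossed. By Lemma~\ref{lem:tree}(b), its conductances divided by $\phi$ form an equilibrium of $\Gamma$. The equilibrium of Lemma~\ref{lem:gadget} is isolated, so they all equal $\phi/36$. The current through $\Gamma_m$ is $\phi$, so the potential still increases by $18$, $9$ and $18$ across its layers. The potential also increases by $18$ along $b^jv_j$, by~\eqref{eq:oneway} and because $q_e=\ell_e$ on the base.

We next check that~\eqref{eq:oneway} applies to each chord $f_i$, with left end $u$ and right end $u'$. Some $v_m$ lies strictly between $u$ and $u'$. Suppose that there are disjoint paths $\nest\to u'$ and $u\to\food$ in the support. One of them must bypass $v_m$ through $f_j$, so $h\leq m\leq j-1$. The first path necessarily contains $o$. It is therefore the one that uses $f_j$, and the second one contains $v_{j-1}$ and $v_j$. The first path then cannot leave the interior of $\Gamma_j$ after reaching $b^j$. Hence $u'$ is interior to $\Gamma_j$, which forces $i=j$ and $u=o$. This contradicts disjointness.

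Adding up the increments of the potential, we obtain
\[Q_i(x)=\ell_i^0+M_{ij}(\Theta-45).\]
It remains to show that $\Theta$ has a negative derivative at $x_j=0$.

\smallskip
{\bf Step 2: computation of $\Theta$.} Use the names $s,a_1,a_2,b_1,b_2,t$ for the vertices of $\Gamma_j$, and allow a second chord from $o$ to $b_2$. The implicit function theorem still applies, and $\Theta$ is a smooth symmetric function of the two chord conductances. It thus suffices to show that its derivative along the diagonal is negative.

Multiply all conductances by $36$, and let $\tau$ be the conductance of each of the two chords. By local uniqueness, the conductances of $\Gamma_j$ are constant on each layer, say $g_1,g_2,g_3$. The equations $F_y=0$ say that $g_1$, $\frac{11}9g_2$ and $g_3$ are the expected numbers of edges that the tree path uses in the three layers. In particular, $g_3=1$.

By Lemma~\ref{lem:tree}(b), we can replace $\Gamma_h,\dots,\Gamma_{j-1}$ by one edge $os$. Its resistance is $r+O(\tau)$, for a constant $r>0$. From now on we neglect terms $O(\tau^2)$. The total weight of the spanning trees between $o$ and $t$ is $36/r+O(\tau)$. By~\eqref{eq:path}, the paths that use a chord are as follows:
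\[
\begin{array}{c|c|c|c}
\text{type of path}&\text{number}&\text{weight of each}&\text{total probability}\\\hline
o\,b\,t&2&\tau(21/r+24)&\tau(7+8r)/6\\
o\,b\,a\,b\,t&4&\tau(3/r+5)&\tau(3+5r)/9\\
o\,b\,a\,s\,a\,b\,t&4&\tau&\tau r/9
\end{array}
\]
So a chord is used with probability $\theta=\tau(3/2+2r)$. Given that no chord is used, the path is long with probability $P=g_2^2/((g_1+2g_2)(1+\tau+2g_2))$, as in~\eqref{eq:Plong}. Therefore
\[g_1=1-\theta+\frac{2\tau r}9,\qquad\frac{11}9g_2=(1-\theta)(1+2P)+\frac{2\tau(1+2r)}3.\]
Write $g_1=(1-\theta)(1+\delta_1)$ and $g_2=(1-\theta)(1+\delta_2)$. Then $\delta_1=2\tau r/9$ and
\[9P=1+\frac{2\delta_2-\delta_1-\theta-\tau}3.\]
The second equation becomes
\[29\,\delta_2=18\tau(1+2r)-2(\delta_1+\theta+\tau)=\tau\Big(13+\frac{284\,r}9\Big).\]
The net current through each of the first two layers is $1-\theta$, and through the third it is $1$. In the original units, we get
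\[\Theta=\frac{18}{1+\delta_1}+\frac9{1+\delta_2}+18=45-18\delta_1-9\delta_2.\]
Both $\delta_1$ and $\delta_2$ are positive multiples of $\tau$, which concludes the proof.
\end{proof}

The intervals $I_i$ were chosen so that $M$ has the following two properties.

\begin{lemma}\label{lem:matrix}
{\bf (a)} The matrix $M$ is invertible. If $z=Md\geq0$, and if $d_i<0$ whenever $z_i>0$, then $d=0$.

{\bf (b)} There are positive rational numbers $k_1,\dots,k_6$ such that $\diag(k)M$ has an eigenvalue with negative real part.
\end{lemma}

\begin{proof}
(a) Solving $z=Md$ gives
\[
\begin{aligned}
d_1&=z_2+z_4+z_5-z_6,&d_2&=z_6-z_4-z_5,&d_3&=z_1-z_2,\\
d_4&=z_2+z_4-z_1,&d_5&=z_3-z_4,&d_6&=z_4+z_5-z_3.
\end{aligned}
\]
Suppose that $z_1>0$. Then $d_1<0$, so $z_6>0$ and $d_2>0$. Now $d_6<0$ gives $z_3>0$, and $d_3<0$ gives $z_2>0$. This implies $d_2<0$, a contradiction. Hence $z_1=0$. Since $d_i\geq0$ implies $z_i=0$, we then find successively that $z_4$, $z_5$, $z_2$, $z_3$ and $z_6$ vanish.

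(b) Take $k_2=k_4=k_5=1$ and $k_1=k_3=k_6=\delta$. The submatrix of $M$ indexed by $\{2,4,5\}$ is the identity. Its Schur complement is obtained by substituting $d_2=-d_1$, $d_4=-d_3$ and $d_5=-d_6$ in rows $1$, $3$ and $6$. It is the map
\[(d_1,d_3,d_6)\mapsto(d_3,-d_6,-d_1),\]
whose eigenvalues are the three cube roots of unity. By Lemma~\ref{lem:schur}, any small rational $\delta>0$ will do.
\end{proof}

We fix such a vector $k$ and put $\omega_i=k_i\ell_i^0/\kappa_i>0$. For small $\eps\geq0$, we give the chords the lengths
\[\ell^\eps=\ell^0-\eps M\kappa\,\omega,\]
and call the corresponding vector field $F^\eps$. These lengths are rational when $\eps$ is rational.

\subsection{Flow of the ODE}

\begin{lemma}\label{lem:lyap}
There are a polynomial $\Psi$ with $\Psi(c^0)=0$ and a number $\varrho>0$ such that the set $\mathcal K=\{c\geq0:\Psi(c)\leq3\varrho\}$ is compact, $Z>0$ on $\mathcal K$, and $\nabla\Psi\cdot F^0<0$ on $\mathcal K\setminus\{c^0\}$.
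\end{lemma}

\begin{proof}
Let $\zeta=y-y^0+A^{-1}Bx$, so that $y-Y(x)=\zeta+O(|x|^2)$. By Proposition~\ref{prop:response}, the equation $\dot c=F^0(c)$ reads, near $c^0$,
\[\dot x_i=\frac{x_i}{\ell_i^0}\Big(-(M\kappa x)_i+O(|\zeta|+|x|^2)\Big),\qquad\dot\zeta=A\zeta+O(|\zeta|^2+|x|^2).\]
As $A$ is stable, there is a positive definite matrix $\Sigma$ with $A^\top\Sigma+\Sigma A=-I$. Set
\[\Psi=\sum_ix_i+\Lambda\,\zeta^\top\Sigma\zeta,\]
where $\Lambda>0$ is a constant. The matrix $M\kappa$ has non-negative entries and a positive diagonal. Hence, for $x\geq0$,
\[\nabla\Psi\cdot F^0\leq-C_1|x|^2+C_2|x||\zeta|-\Lambda|\zeta|^2+O\big((|x|+|\zeta|)^3\big),\]
where $C_1,C_2>0$ do not depend on $\Lambda$. Fix $\Lambda$ so large that the quadratic part is negative definite. As $\varrho\downarrow0$, the compact set $\mathcal K$ shrinks to $\{c^0\}$, so any small $\varrho$ is suitable.
\end{proof}

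\subsection{The zeros of the vector field}

\begin{lemma}\label{lem:zeros}
For all small $\eps>0$, the field $F^\eps$ has at most one saturated equilibrium in $\mathcal K$, and any such equilibrium is unstable.
\end{lemma}

\begin{proof}
Consider saturated equilibria $(y,x)\in\mathcal K$ of $F^\eps$, along an arbitrary sequence $\eps\downarrow0$. They converge to $c^0$, because $c^0$ is the only zero of $F^0$ in the compact set $\mathcal K$. Thus $y=Y(x)$ for small $\eps$. We have $Q_i(x)\leq\ell_i^\eps$, with equality if $x_i>0$. By Proposition~\ref{prop:response}, this means that
\begin{equation}\label{eq:LCP}
(M\kappa x)_i+O(|x|^2)\geq\eps(M\kappa\omega)_i,\qquad\text{with equality if }x_i>0.
\end{equation}
Applying this to the largest coordinate of $x$ shows that $|x|=O(\eps)$.

Let $\bar x$ be a limit point of $x/\eps$, and let $d=\kappa(\bar x-\omega)$. By~\eqref{eq:LCP}, $Md\geq0$. If $(Md)_i>0$, then $\bar x_i=0$, and so $d_i<0$. Lemma~\ref{lem:matrix}(a) gives $d=0$. Therefore $x/\eps\to\omega$. In particular, for small $\eps$, all coordinates of $x$ are positive and $Q(x)=\ell^\eps$. Since $DQ(0)=-M\kappa$ is invertible, $Q$ is injective near $0$. This proves uniqueness.

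At such an equilibrium, the rows of $DF^\eps$ indexed by the base converge to $(A,B)$. The row of the chord $f_i$ is
\[\frac{x_i}{\ell_i^\eps}\,Dq_{f_i}(y,x)=\eps\Big(\frac{\omega_i}{\ell_i^0}\,Dq_{f_i}(c^0)+o(1)\Big).\]
So Lemma~\ref{lem:schur} applies. Because $DY(0)=-A^{-1}B$, the Schur complement is
\[\diag(\omega_i/\ell_i^0)\,DQ(0)=-\kappa^{-1}\diag(k)M\kappa .\]
By Lemma~\ref{lem:matrix}(b), it has an eigenvalue with positive real part. Hence so does $DF^\eps$, for small~$\eps$.
\end{proof}

\subsection{Conclusion}\label{sub:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:nonconv}]
{\bf (i)} Fix a rational $\eps>0$ so small that Lemma~\ref{lem:zeros} applies and that $\nabla\Psi\cdot F^\eps<0$ on the compact set $\mathcal K\cap\{\Psi\geq\varrho\}$. The second condition can be met by Lemma~\ref{lem:lyap} and continuity. Build a simple graph $G$ from the skeleton $H$ as in Section~\ref{sub:SA}, with the multiplicities of Lemma~\ref{lem:trap}. For $n_0$ large, $X(n)$ stays in $\mathcal K$ for all $n$ with probability at least $1-\eta$.

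Suppose that this event occurs and that ${\bf W}(n)/n$ converges. By Lemma~\ref{lem:saturated}, $X(n)$ almost surely converges to a saturated equilibrium in $\mathcal K$. By Lemma~\ref{lem:zeros}, there is at most one such point, and it is unstable. By Lemma~\ref{lem:avoid}, convergence to it has probability zero. This proves the claim for one nest.

For $k$ nests, attach $k$ new vertices $\nest_1,\dots,\nest_k$ to $\nest$ by pendant edges. By Lemma~\ref{lem:tree}(a), the weights on $G$ still evolve as the single-nest process.

\smallskip
{\bf (ii)} Add to $H$ each missing edge $e$, with an integer length $\ell_e>q_e(c^0)$. Count these edges in the base, with $y_e^0=0$. The row of $A$ indexed by a new edge has a single non-zero entry, namely $q_e(c^0)/\ell_e-1<0$ on the diagonal. So $A$ remains stable. By local uniqueness, $Y(x)$ vanishes on the new edges and $Q$ is unchanged. Lemma~\ref{lem:lyap} therefore holds with the same proof.

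In the definition of $F^\eps$, now let each of the $29$ vertices other than $\nest$ and $\food$ be a nest with probability $\eps^2$. As $q$ is affine in $\alpha$, this changes $q$, and hence $Y$ and $Q$, by $O(\eps^2)$ in $C^1$ norm near $c^0$. In the proof of Lemma~\ref{lem:zeros}, it only adds a term $O(\eps^2)$ to~\eqref{eq:LCP}. The perturbed map $Q$ is still injective on a fixed neighbourhood of $0$, and the limit of the rescaled Jacobian is unchanged. Thus Lemma~\ref{lem:zeros} holds too, and we conclude as in (i). The skeleton is now the complete graph on $31$ vertices, and each of its edges is replaced in $G$ by an SP graph.
\end{proof}

\end{document}
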